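# The Capacity of the Trapdoor Channel with a Large Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of Blackwell's trapdoor channel is studied for every box size $s$ and every number of colors $q$. In each use of the channel, the sender drops a ball into a box, and a random ball falls out to the receiver. It is shown that the capacity, with or without feedback, is within universal constant factors of $\log(1+(q/s)^{2/3})$. For two colors, the capacity is $(\gamma+o(1))s^{-2/3}$ nats. The constant $\gamma$ is expressed through the capacity of a Gaussian channel whose input has bounded slope, and $0.29<\gamma<0.534$. With feedback, the coefficient of $s^{-2/3}$ is asymptotically between $6^{-1/3}>0.550$ and $2^{-1/3}$. Hence, the gain from feedback is bounded, but does not disappear as the box grows.

## I. Introduction

Many works (see, e.g., [1]–[5]) have considered the *trapdoor channel*. A box holds $s$ balls, each in one of $q$ colors. The sender adds a ball of a chosen color. One of the $s+1$ balls is then drawn uniformly and handed to the receiver. For example, if the box holds $\{0,0,1\}$ and the sender adds a $1$, the two outputs are equally likely. No color is ever altered, and information is lost only through reordering. The channel is thus a basic model for molecules passing through a stirred chamber, or for packets passing through a random buffer.

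The channel was introduced by Blackwell [1]. For $q=2$ and $s=1$, its feedback capacity is the logarithm of the golden ratio [4]. Without feedback, even that case is known only through bounds (see [5] and references therein). General $q$ and $s$ were considered by Ahlswede and Kaspi [3], who studied models in which the drawn ball is chosen by a jammer or by a helper. Repeating each symbol $s+1$ times gives the error-free rate $(\log q)/(s+1)$. Bounds for a related timing channel with identical tokens appear in [6]. To the best of our knowledge, the order of the capacity for a growing box was not known for any $q$, nor was it known whether feedback changes that order.

In this paper, we determine the order for all $q$ and $s$ simultaneously. For two colors, the capacity exceeds the repetition rate by a factor of order $s^{1/3}$. In that case we also identify the leading constant without feedback, and show that feedback strictly increases it. We do not find the exact capacity for a fixed $s$, and the leading constant is characterized but not evaluated in closed form.

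The upper bound relies on describing the probabilities of the colors on a square-root scale, a standard device in universal coding (see, e.g., the grids of [7]). On this scale, the composition of the box has small total variation, whatever the sender does. We combine this fact with the bracketing entropy of monotone functions [8], [9] and with a two-part code in the manner of [10]. The leading constant is obtained by replacing outputs with Gaussian observations one at a time, following Lindeberg's method (see [11]). The feedback scheme repeatedly flattens the peak of the receiver's posterior distribution, as a taut string does [12].

Section II gives the notation. Section III collects known tools and simple bounds. Section IV treats all alphabets, and Section V derives the constants for two colors.

## II. Notation and Definitions

Logarithms are natural. Throughout, $q\ge2$, $s\ge1$, and $m=s+1$. The letters $K,K_0,K_1$ denote universal constants.

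Let $X_t$ and $Y_t$ be the input and output colors, and let $S_t$ be the vector of color counts after $t$ uses. The initial state $S_0$ is fixed and known. With $e_a$ the unit vector of color $a$,
$$N_t=S_{t-1}+e_{X_t},\qquad p_t=N_t/m,\qquad S_t=N_t-e_{Y_t}.$$
An input process is *adapted* if there is a filtration $(\mathcal F_t)$ such that $(X^t,Y^{t-1})$ is $\mathcal F_t$-measurable and $P(Y_t=a\mid\mathcal F_t)=p_t(a)$. It is *open-loop* if, in addition, the whole input is $\mathcal F_1$-measurable. For an adapted input, define
$$J_n=H(Y^n)-\sum_{t=1}^nE\,H(p_t)=\sum_{t=1}^nI(N_t;Y_t\mid Y^{t-1}).\tag{1}$$
For open-loop inputs, $J_n=I(X^n;Y^n)$. For a feedback code with message $M$, $J_n=I(M;Y^n)$. The capacities without and with feedback are denoted by $C$ and $C_F$.

For a random signal $\xi$ in $\mathbb R$ or in $L^2[0,T]$, let $\mathcal I(\xi)$ be the mutual information between $\xi$ and its observation in standard white Gaussian noise. For $v:[0,T]\to[0,1]$, write $\bar v(t)=\int_0^tv$. Define
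$$\Gamma_T(u)=\sup\{\mathcal I(\bar v):\ v\text{ random},\ E\,\bar v(T)=uT\},\qquad \Gamma(u)=\lim_{T\to\infty}\frac{\Gamma_T(u)}T .$$
Concatenating independent inputs and applying the chain rule shows that $\Gamma_T$ is superadditive in $T$. Hence, the limit exists and $\Gamma_T\le T\Gamma$. Each $\Gamma_T$ is concave in $u$, and so is $\Gamma$, which is bounded by (14) below. Finally, let
$$w(\theta)=[\theta(1-\theta)]^{-1/3},\qquad \gamma=\sup_{0<\theta<1}w(\theta)\,\Gamma(\theta).\tag{2}$$

## III. Background and Simple Bounds

With positive probability, the initial balls leave in the first $s$ uses. The state is then determined by the inputs, and any state can be reached in this way. The channel is therefore indecomposable and strongly connected. It is also unifilar, since $S_t$ is a function of $(S_{t-1},X_t,Y_t)$. We use the following known results.

**(R1)** [13, Sec. 4.6] For an indecomposable finite-state channel, $C=\lim_n n^{-1}\max I(X^n;Y^n)$ for every initial state.

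**(R2)** [4, Thm. 1] For a strongly connected unifilar channel with known initial state, $C_F$ is the supremum of
$$\liminf_n\frac1n\sum_{t=1}^n I(X_t,S_{t-1};Y_t\mid Y^{t-1})$$
over all policies $P(x_t\mid s_{t-1},y^{t-1})$. Here, this expression equals $\liminf_n J_n/n$.

**(R3)** [9, Thm. 2.7.5] For every $n$ and $0<\varepsilon\le1$, there are at most $e^{K_0/\varepsilon}$ pairs $(g^-,g^+)$ of vectors in $\mathbb R^n$, each with $\|g^+-g^-\|^2\le n\varepsilon^2$, such that every nondecreasing $g\in[0,1]^n$ satisfies $g^-\le g\le g^+$ for one of the pairs.

**(R4)** [14] The function $r\mapsto\mathcal I(\sqrt r\,\xi)$ is concave, and its derivative is half the minimum mean-square error of estimating $\xi$. In particular, $\mathcal I(\xi)\le\frac12E\|\xi\|^2$.

Counting the possible orders of the balls gives a first bound.

**Theorem 1.** *For all $q$ and $s$, $C\ge\log(q/m)$.*

*Proof.* Use i.i.d. uniform inputs. There are $m^n$ ways to choose the drawn balls, so $H(Y^n\mid X^n)\le n\log m$. Given these choices, at least $n-s$ outputs are distinct input balls. Thus $H(Y^n)\ge(n-s)\log q$, and (R1) applies. ∎

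This bound is void for $q\le m$. To treat that range sharply, we will need three estimates.

**Lemma 1.**

*(a) For jointly distributed signals, $\sqrt{\mathcal I(\xi')}\le\sqrt{\mathcal I(\xi)}+\sqrt{E\|\xi'-\xi\|^2/2}$.*

*(b) If $\xi$ is real and $|\xi|\le\eta$, then $|\mathcal I(\xi)-\frac12\operatorname{Var}\xi|\le\eta^4$.*

*(c) Let $\theta\in[\delta,1-\delta]$, let $|P-\theta|\le\eta\le\delta/2$, and let $Y$ be Bernoulli with random parameter $P$. Then*
$$I(P;Y)=\frac{\operatorname{Var}P}{2\theta(1-\theta)}+O_\delta(\eta^3).$$

*Proof.* For (a), split the noise into independent parts of variances $1-\varepsilon$ and $\varepsilon$. Add the first to $\xi$ and the second to $\xi'-\xi$. Data processing and (R4) give
$$\mathcal I(\xi')\le\frac{\mathcal I(\xi)}{1-\varepsilon}+\frac{E\|\xi'-\xi\|^2}{2\varepsilon},$$
and we minimize over $\varepsilon$.

For (b), Pinsker's inequality shows that at each $r\le1$ the mean-square error is below $\operatorname{Var}\xi$ by at most $2\eta^2\mathcal I(\sqrt r\xi)\le\eta^4$. Now integrate (R4).

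For (c), expand the binary entropy function to second order around $\theta$. ∎

## IV. Bounds for All Alphabets

### A. An Upper Bound

**Theorem 2.** *For all $q$ and $s$, $C_F\le K(q/m)^{2/3}$. If $q\ge m$, then also $C_F\le\log(q/m)+K$.*

The proof has two steps. We first bound the information by the variation of the square roots of the probabilities, and then bound this variation. Let
$$V_a=\sum_{t=1}^{n-1}\Big|\sqrt{p_{t+1}(a)}-\sqrt{p_t(a)}\Big|.$$

**Lemma 2.** *For every adapted input,*
$$J_n\le K_1\sum_a\big[n^{1/3}(EV_a)^{2/3}+\log 2n\big].$$

*Proof.* Consider a sequence $f\in[0,1]^n$ with total variation $V$. Put
$$i=\lfloor f_1\sqrt n\rfloor+1,\qquad k=\lfloor V\sqrt n\rfloor+1.$$
We can write $f=f_1+kn^{-1/2}(g-h)$ with $g,h\in[0,1]^n$ nondecreasing. Apply (R3) with $\varepsilon=k^{-2/3}$ to $g$ and to $h$, and set
$$\hat f=n^{-1/2}\big[i+k(g^+-h^-)\big].$$
Then $\hat f>f$ in every coordinate, and $\|\hat f-f\|\le1+2k^{1/3}\le 3k^{1/3}$.

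The vector $\hat f$ is described by $i$, $k$, and two brackets. Give this description the length $2K_0k^{2/3}+2\log2n$. There are at most $4n^2$ pairs $(i,k)$, so these lengths satisfy Kraft's inequality.

Do this for each color $a$, with $f_t(a)=\sqrt{p_t(a)}$. Let $d$ be the joint description, and $\ell(d)$ its total length. We retain only descriptions whose vectors are positive. Each defines a product distribution $Q_d$ on outputs, with marginals
$$Q_{d,t}(a)=\hat f_t(a)^2\Big/\sum_b\hat f_t(b)^2 .$$
Define
$$\Lambda_d=\sum_t\log\frac{p_t(Y_t)}{Q_{d,t}(Y_t)},\qquad A_d=\sum_t\log\sum_a\frac{p_t(a)^2}{Q_{d,t}(a)}.$$

Let $d^*$ be the description of the realized sequences. Since $\sum_de^{-\ell(d)}Q_d$ has mass at most one, (1) gives
$$J_n\le E[\ell(d^*)+\Lambda_{d^*}].$$
The description $d^*$ depends on the outputs, so $E\Lambda_{d^*}$ must be bounded with care. For each fixed $d$, successive conditioning gives $Ee^{\Lambda_d-A_d}=1$. Summing with weights $e^{-\ell(d)}$ shows that $Ee^{\Lambda_{d^*}-A_{d^*}-\ell(d^*)}\le1$. By Jensen's inequality,
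$$J_n\le E[2\ell(d^*)+A_{d^*}].\tag{3}$$

Using $\log x\le x-1$ twice, and then $\hat f>f\ge0$, the $t$th term of $A_{d^*}$ is at most
$$\sum_a\Big(\hat f_t(a)^2+\frac{f_t(a)^4}{\hat f_t(a)^2}\Big)-2=\sum_a\frac{(\hat f_t(a)^2-f_t(a)^2)^2}{\hat f_t(a)^2}\le4\sum_a(\hat f_t(a)-f_t(a))^2 .$$
Thus color $a$ contributes at most $(4K_0+36)k_a^{2/3}+4\log2n$ inside the expectation in (3). Since $k_a^{2/3}\le n^{1/3}V_a^{2/3}+1$, concavity completes the proof. ∎

**Lemma 3.** *For $0<\beta\le1$ and every adapted input, the expected total variation of the sequence $\sqrt{\min\{p_t(a),\beta\}}$, $t\le n$, is at most*
$$1+\frac2m\sum_{t=1}^nE\Big[\sqrt{p_t(a)}\;\mathbf 1\{p_t(a)<\beta+1/m\}\Big].$$

*Proof.* The variation of a sequence in $[0,1]$ is at most one plus twice the sum of its decreases. A decrease after time $t$ requires $Y_t=a$, which has conditional probability $p_t(a)$. It also requires $p_t(a)<\beta+1/m$. Its size is at most
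$$\sqrt{p_t(a)}-\sqrt{p_t(a)-1/m}\le\frac1{m\sqrt{p_t(a)}}.\qquad∎$$

*Proof of Theorem 2.* Lemma 3 with $\beta=1$ gives $\sum_aEV_a\le q+2n\sqrt q/m$. By Lemma 2 and Hölder's inequality, uniformly over adapted inputs,
$$\limsup_n\frac{J_n}n\le K_1q^{1/3}\Big(\frac{2\sqrt q}m\Big)^{2/3}.\tag{4}$$
Fano's inequality gives the first claim.

For the second claim, merge the colors into $m$ classes, each of size at most $\lceil q/m\rceil$. The merged input is adapted for the channel with $m$ colors. Merging lowers $H(Y^n)$ by at most $n\log\lceil q/m\rceil$, and it does not raise $H(p_t)$. Applying (4) to the merged channel finishes the proof. ∎

### B. A Lower Bound

**Theorem 3.** *If $q\le m$, then $C\ge2^{-16}(q/m)^{2/3}$.*

*Proof.* Suppose first that $q=2r$. Group the colors into $r$ pairs, and assign the time slots to the pairs cyclically. Divide time into frames of length $L=q\Delta$, where
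$$\Delta=\lfloor(m/q)^{2/3}\rfloor.$$
Then $L\le m$, and each pair owns $\Delta$ slots in each half of a frame.

In each frame, each pair $(a,a')$ carries an independent uniform sign $B$. If $B=1$, the pair sends $a$ in its slots of the first half and $a'$ in those of the second half. If $B=-1$, the roles are reversed.

Fix a pair, and define
$$x_t=\mathbf 1_{X_t=a}-\mathbf 1_{X_t=a'},\qquad z_t=\mathbf 1_{Y_t=a}-\mathbf 1_{Y_t=a'},\qquad D_t=N_t(a)-N_t(a').$$
Given all the signs, $\zeta_t=z_t-D_t/m$ is a martingale difference sequence. With $\rho=1-1/m$, we have $D_{t+1}=\rho D_t-\zeta_t+x_{t+1}$. Therefore,
$$D_t=\sum_{i\le t}\rho^{t-i}x_i-\sum_{i<t}\rho^{t-1-i}\zeta_i+o(1).\tag{5}$$
Here and below, $o(1)$ is the effect of $S_0$, which vanishes as $t\to\infty$.

We will estimate $B$ by the sum $T$ of $z_t$ over its frame. By (5), a first-half slot of the pair and the slot $L/2$ steps later together contribute $L/2$ powers of $\rho$ to the sum of $E[BD_t]$ over the frame. Each power is at least $\rho^m\ge1/4$. With $\sigma=L\Delta/m$, it follows that
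$$E[BT]\ge\sigma/8.\tag{6}$$

We next bound $ET^2$. The mean number of balls of the pair in the box is at most
$$(1-\rho^r)^{-1}+o(1)\le2m/r+o(1).$$
Hence $E\zeta_t^2\le Ez_t^2\le2/r+o(1)$, and the second sum in (5) has variance at most $2m/r+o(1)$.

In the first sum of (5), the current frame contributes at most $\Delta$ in absolute value. The completed frames contribute at most
$$\Delta(1-\rho^{L/2})\sum_{k\ge0}\rho^{kL}\le\Delta.$$
The two sums are orthogonal, so $ED_t^2\le4\Delta^2+2m/r+o(1)$. Since $T=\sum\zeta_t+\sum D_t/m$,
$$ET^2\le\frac{4L}r+\frac{2L^2}{m^2}\Big(4\Delta^2+\frac{2m}r\Big)+o(1)\le16\Delta+8\sigma^2+o(1).$$
Also, $\sigma^2=q^2\Delta^4/m^2\ge\Delta/8$. Thus $ET^2\le136\sigma^2+o(1)$.

By (6) and the Pinsker and Cauchy–Schwarz inequalities,
$$I(B;T)\ge\frac12E\big[E(B\mid T)^2\big]\ge\frac{(E[BT])^2}{2ET^2}\ge\frac1{17408}-o(1).$$
The signs are independent, so $I(X^n;Y^n)$ is at least the sum of these terms. There are $1/(2\Delta)$ signs per channel use. By (R1), $C\ge(q/m)^{2/3}/34816$.

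If $q$ is odd, we use $q-1\ge2q/3$ of the colors. ∎

### C. Capacity Range

The capacity is nondecreasing in $q$. For $q\ge m$, Theorem 3 therefore gives $C\ge2^{-16}$. Combining Theorems 1–3 yields the order in every regime.

**Theorem 4.** *For all $q\ge2$ and $s\ge1$,*
$$K^{-1}\log\big(1+(q/s)^{2/3}\big)\le C\le C_F\le K\log\big(1+(q/s)^{2/3}\big).$$
*For $q\ge m$, both capacities are within an additive universal constant of $\log(q/m)$.*

## V. Bounds for Two Colors and Large Boxes

From now on, the colors are $0$ and $1$. The scalars $S_t$, $N_t$, and $p_t$ refer to color $1$.

### A. Reduction to Blocks

We divide time into blocks of length $\tau=\lfloor m^{3/4}\rfloor$. If a block starts at $S_0=m\theta$, then throughout the block
$$|p_t-\theta|\le\tau/m.\tag{7}$$
The *duty cycle* of the block is $u=\tau^{-1}E\sum_{t\le\tau}X_t$. By (7),
$$E[S_\tau/m]-\theta=\frac\tau m(u-\theta)+O(\tau^2/m^2).\tag{8}$$

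A sender may use a duty cycle that differs from the composition of the box, or drive the box close to a single color. The next lemma shows that neither strategy helps at leading order.

**Lemma 4.** *Fix one class of inputs, either open-loop or adapted. Let $F\ge0$ be bounded and concave on $[0,1]$. Suppose that for each $\delta>0$, uniformly over the class and over $\theta\in[\delta,1-\delta]$,*
$$J_\tau\le\tau m^{-2/3}\,[\,w(\theta)F(u)+o(1)\,]\qquad(m\to\infty).\tag{9}$$
*Then the corresponding capacity is at most $(F^*+o(1))m^{-2/3}$, where $F^*=\sup_\theta w(\theta)F(\theta)$.*

*Proof.* Since $J_n$ is nondecreasing in $n$, we may take $n=k\tau$. For $0\le j<k$, let $\theta_j=S_{j\tau}/m$. Conditionally on $\theta_j$, the input of block $j$ belongs to the same class. Let $u_j$ be its conditional duty cycle, and $J^{(j)}$ its conditional value of (1). The state takes $m$ values, so
$$J_n\le\sum_j\big(EJ^{(j)}+\log m\big),\tag{10}$$
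and $\log m=o(\tau m^{-2/3})$.

Fix $\varepsilon>0$ and $0<\delta<1/6$. By concavity, each $\theta_0\in[2\delta,1-2\delta]$ has a neighborhood inside $[\delta,1-\delta]$ and a slope $g_0$ such that
$$w(\theta)F(u)\le F^*+\varepsilon+g_0(u-\theta)$$
for all $\theta$ in the neighborhood and all $u\in[0,1]$. Finitely many of these neighborhoods, together with
$$\mathcal B=[0,2\delta)\cup(1-2\delta,1],$$
cover $[0,1]$. Average with a Lipschitz partition of unity subordinate to this cover, using slope zero on $\mathcal B$. By (9), we obtain a Lipschitz function $g$, independent of $m$, such that
$$J^{(j)}\le\tau m^{-2/3}\big[F^*+\varepsilon+g(\theta_j)(u_j-\theta_j)+o(1)\big]+\mathbf 1\{\theta_j\in\mathcal B\}J^{(j)}.\tag{11}$$

Let $G'=g$. By (8) and $|\theta_{j+1}-\theta_j|\le\tau/m$,
$$E[G(\theta_{j+1})-G(\theta_j)]=\frac\tau mE[g(\theta_j)(u_j-\theta_j)]+O(\tau^2/m^2).$$
The left side telescopes. Hence, as $k\to\infty$, the average over $j$ of $E[g(\theta_j)(u_j-\theta_j)]$ is $O(\tau/m)=o(1)$.

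It remains to bound the last term of (11). If $\theta_j\in\mathcal B$ and $m$ is large, the rarer color has probability at most $3\delta<1/2$ throughout block $j$. Let $V^{(j)}$ be the variation of the square root of that probability in the block. The variation for the other color is no larger. Lemma 3, applied to both colors with $\beta=3\delta$, gives
$$\sum_jE\big[\mathbf 1\{\theta_j\in\mathcal B\}V^{(j)}\big]\le2+8n\sqrt\delta/m .$$
Apply Lemma 2 within each such block and use concavity. As $k\to\infty$, the average of the last term of (11) is at most
$$8K_1\delta^{1/3}\tau m^{-2/3}+2K_1\log2\tau.$$
Substitute these bounds in (10). Then let $m\to\infty$, and finally $\varepsilon,\delta\to0$. ∎

### B. The Capacity Without Feedback

**Theorem 5.** *For two colors, $\lim_{s\to\infty}s^{2/3}C=\gamma$, where $\gamma$ is defined in (2). Moreover,*
$$0.29<\gamma\le\Big(\frac3{2\pi^2}\Big)^{1/3}<0.534 .$$

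To prove Theorem 5, we compare a block with a Gaussian channel. Let
$$\kappa=\kappa(\theta)=\frac1{m\sqrt{\theta(1-\theta)}},\qquad A_t=\sum_{i\le t}X_i.$$

**Lemma 5.** *Let $S_0/m=\theta\in[\delta,1-\delta]$. Let $X^\tau$ be open-loop, and coupled with a random $v:[0,\tau]\to[0,1]$ so that $|A_t-\bar v(t)|\le1$ at all integer times. Then*
$$J_\tau=\mathcal I(\kappa\bar v)+O_\delta(1).$$

*Proof.* Let $Z_t=\kappa A_t+W_t$, where the $W_t$ are standard Gaussian and independent of each other and of $(X^\tau,Y^\tau)$. Consider the hybrid observations $(Y^t,Z_{t+1}^\tau)$, for $0\le t\le\tau$. The informations that consecutive hybrids carry on $X^\tau$ differ by
$$I(X^\tau;Y_t\mid R_t)-I(X^\tau;Z_t\mid R_t),\qquad R_t=(Y^{t-1},Z_{t+1}^\tau).$$
Given $(X^\tau,R_t)$, the output $Y_t$ is Bernoulli with parameter $p_t$. Also, $p_t-A_t/m$ is a function of $R_t$. By (7) and Lemma 1(b),(c), both terms therefore equal
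$$\frac{\kappa^2}2E\operatorname{Var}(A_t\mid R_t)+O_\delta(\tau^3/m^3).$$
Since $\tau^4\le m^3$, summing over $t$ gives $J_\tau=I(X^\tau;Z^\tau)+O_\delta(1)$.

Observing $Z^\tau$ is equivalent to observing the step signal $\kappa A_{\lceil t\rceil}$ in white noise. This signal carries at most $\tau\log2$ nats. Its squared distance from $\kappa\bar v$ is at most $4\kappa^2\tau=O_\delta(m^{-5/4})$. By Lemma 1(a), replacing it with $\kappa\bar v$ changes the information by $O_\delta(m^{-1/4})$. ∎

*Proof of Theorem 5.* Rescale time by $\kappa^{2/3}=m^{-2/3}w(\theta)$. This shows that
$$\sup\{\mathcal I(\kappa\bar v):E\bar v(\tau)=u\tau\}=\Gamma_{\kappa^{2/3}\tau}(u)\le\tau m^{-2/3}w(\theta)\Gamma(u).\tag{12}$$
Take $v(t)=X_{\lceil t\rceil}$ in Lemma 5. Since $\tau m^{-2/3}\to\infty$, we obtain (9) with $F=\Gamma$ for open-loop inputs. Lemma 4 gives $\limsup m^{2/3}C\le\gamma$.

For the lower bound, fix $\theta\in(0,1)$. Choose $v$ within one nat of the supremum in (12), with $u=\theta$. Then
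$$\mathcal I(\kappa(\theta)\bar v)=(w(\theta)\Gamma(\theta)+o(1))\,\tau m^{-2/3}.$$
In each block, send an independent copy of
$$X_t=\lfloor\bar v(t)\rfloor-\lfloor\bar v(t-1)\rfloor .$$
The duty cycle is $\theta+O(1/\tau)$. By (8),
$$E(\theta_{j+1}-\theta)^2\le(1-2\tau/m)\,E(\theta_j-\theta)^2+O(\tau^2/m^2).$$
Thus $\limsup_jE(\theta_j-\theta)^2=O(\tau/m)=o(1)$.

Each input block is independent of the past, so conditioning on the states gives $J_{k\tau}\ge\sum_jEJ^{(j)}$. For $\theta_j$ in a fixed small neighborhood of $\theta$, Lemma 5 and (R4) give
$$J^{(j)}\ge\min\Big\{1,\frac{\kappa(\theta_j)^2}{\kappa(\theta)^2}\Big\}\,\mathcal I(\kappa(\theta)\bar v)-O(1).\tag{13}$$
Otherwise, $J^{(j)}\ge0$. Hence $\liminf m^{2/3}C\ge w(\theta)\Gamma(\theta)$ for every $\theta$, and the limit is $\gamma$.

The upper bound on $\gamma$ follows by water-filling. An admissible input satisfies $E\|v-u\|^2\le TP$, where $P=u(1-u)$. The integration operator on $[0,T]$ has singular values $1/\omega_j$, with $\omega_j=(j-\frac12)\pi/T$. In its singular basis, the channel is a family of parallel Gaussian channels. For every $\omega>0$,
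$$\Gamma_T(u)\le\frac{TP}{2\omega^2}+\sum_j\max_{P_j\ge0}\Big[\frac12\log\Big(1+\frac{P_j}{\omega_j^2}\Big)-\frac{P_j}{2\omega^2}\Big].$$
The maximum is attained at $P_j=(\omega^2-\omega_j^2)_+$. As $T\to\infty$, the sum is
$$\frac{T\omega}\pi\int_0^1\Big(-\log x-\frac{1-x^2}2\Big)dx+o(T)=\frac{2T\omega}{3\pi}+o(T).$$
Choosing $\omega^3=3\pi P/2$ for $0<u<1$ gives
$$\Gamma(u)\le\Big(\frac{3u(1-u)}{2\pi^2}\Big)^{1/3},\tag{14}$$
which is trivial at $u=0,1$. This bounds $\gamma$ as claimed.

For the lower bound on $\gamma$, we use the entropy power inequality, as in [15]. Let $v$ be constant on each of $k$ intervals of length $h$, with i.i.d. uniform values. Then $\bar v$ is a combination of $k$ ramps. Subtracting consecutive ramps does not change their Gram determinant $\mathcal D_k$. It produces a tridiagonal Gram matrix with off-diagonal entries $h^3/6$ and diagonal entries $2h^3/3$, except for a last entry $h^3/3$. Hence $\mathcal D_k^{1/k}\to(2+\sqrt3)h^3/6$, and
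$$\Gamma(1/2)\ge\frac1{2h}\log\Big(1+\frac{(2+\sqrt3)h^3}{12\pi e}\Big).$$
At $h=7.5$, the right side exceeds $0.186$. Multiplying by $w(1/2)=4^{1/3}$ gives $\gamma>0.29$. ∎

### C. The Capacity With Feedback

**Theorem 6.** *For two colors,*
$$6^{-1/3}\le\liminf_{s\to\infty}s^{2/3}C_F\le\limsup_{s\to\infty}s^{2/3}C_F\le2^{-1/3}.$$

The lower bound follows by tracking the entropy of the receiver's posterior. The upper bound follows by tracking its variance.

*Proof of the lower bound.* Let $\mu$ be the law of $S_{t-1}$ given $Y^{t-1}$. Our policy will keep $\mu$ log-concave, with no internal zeros. This holds initially, since $S_0$ is known.

Let $b=b_t>0$ be the unique solution of
$$\sum_x(\mu(x)-b)_+=b.$$
The set $\{x:\mu(x)>b\}$ is a nonempty interval $[l,r]$. Given $S_{t-1}=x$, send a $1$ with probability
$$0\ \ \text{if }x<l,\qquad\frac1{\mu(x)}\sum_{y=l}^x(\mu(y)-b)\ \ \text{if }l\le x\le r,\qquad1\ \ \text{if }x>r.$$
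The middle sum lies in $[0,b]$, so this is a valid policy. The law $\nu$ of $N_t$ given $Y^{t-1}$ is then
$$\nu(x)=\begin{cases}\mu(x),&x<l,\\ b,&l\le x\le r+1,\\ \mu(x-1),&x>r+1.\end{cases}$$
It is obtained by clipping $\mu$ at level $b$ and lengthening the resulting plateau by one site. Hence, $\nu$ is log-concave. Observing $Y_t$ multiplies $\nu$ by $x/m$ or by $1-x/m$, and then shifts it by a known amount. Log-concavity is therefore preserved.

Since $(r-l+2)b=\sum_{x=l}^r\mu(x)$,
$$H(\nu)-H(\mu)=\sum_{x=l}^r\mu(x)\log\frac{\mu(x)}b\ge\sum_{x=l}^r(\mu(x)-b)=b.$$
Observing $Y_t$ lowers the expected posterior entropy by $I(N_t;Y_t\mid Y^{t-1})$. This entropy starts at zero and satisfies $H(S_n\mid Y^n)\le\log m$. Consequently,
$$J_n\ge\sum_{t=1}^nEb_t-\log m.\tag{15}$$

On the other hand, $\nu\le b$. Adding an independent uniform variable on $[0,1]$ to $N_t$ gives a density bounded by $b$. Such a density has variance at least $1/(12b^2)$. Thus $\operatorname{Var}\nu\ge(b^{-2}-1)/12$, and Pinsker's inequality gives
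$$I(N_t;Y_t\mid Y^{t-1})\ge\frac{2E\operatorname{Var}\nu}{m^2}\ge\frac{Eb_t^{-2}-1}{6m^2}.\tag{16}$$

Let $R=\liminf_n J_n/n$. Average (16) over $t$, apply Jensen's inequality, and use (15). This yields
$$R^2(6m^2R+1)\ge1.$$
Hence $R\ge(1-o(1))(6m^2)^{-1/3}$, and $C_F\ge R$ by (R2).

*Proof of the upper bound.* Consider one block with an adapted input, starting from $\theta\in[\delta,1-\delta]$. Define
$$\Sigma_t=\operatorname{Var}(N_t\mid Y^{t-1}),\qquad\Sigma'_t=\operatorname{Var}(S_t\mid Y^t),\qquad U_t=\operatorname{Var}(X_t\mid Y^{t-1}).$$
Let $\hat p_t=E[p_t\mid Y^{t-1}]$. The output is binary, and its conditional covariance with $N_t$ is $\Sigma_t/m$. Therefore,
$$E[\Sigma_t-\Sigma_t']=E\frac{\Sigma_t^2}{m^2\hat p_t(1-\hat p_t)}.\tag{17}$$
Since $N_t=S_{t-1}+X_t$, we also have
$$\Sigma_t\le\Sigma'_{t-1}+2\sqrt{\Sigma'_{t-1}U_t}+U_t,\qquad\Sigma_0'=0.\tag{18}$$

Let $\bar\Sigma=\tau^{-1}\sum_tE\Sigma_t$. The block average of $E\Sigma'_{t-1}$ is at most $\bar\Sigma$, and that of $EU_t$ is at most $u(1-u)$. Sum (17) and (18) over the block, and use (7) and the Cauchy–Schwarz inequality. This gives
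$$(1-o(1))\frac{\bar\Sigma^2}{m^2\theta(1-\theta)}\le2\sqrt{\bar\Sigma\,u(1-u)}+\frac14 .$$
Hence, uniformly in the input and in $\theta$,
$$\bar\Sigma\le m^{4/3}\Big[(2\theta(1-\theta))^{2/3}(u(1-u))^{1/3}+o(1)\Big].$$
By (1), (7), and Lemma 1(c),
$$\frac{J_\tau}\tau=\frac{\bar\Sigma}{2m^2\theta(1-\theta)}+O_\delta(m^{-3/4}).$$
Thus (9) holds for adapted inputs, with the concave function $F(u)=(u(1-u)/2)^{1/3}$. Here $F^*=2^{-1/3}$, and Lemma 4 completes the proof. ∎

Theorems 5 and 6 separate the two capacities:
$$\liminf_{s\to\infty}\frac{C_F}C\ge\Big(\frac{\pi^2}9\Big)^{1/3}>1.$$

## VI. Summary and Conclusions

We determined the capacity of the trapdoor channel up to universal constant factors, for every box size and every alphabet, with and without feedback. The capacity has order $(q/s)^{2/3}$ when there are fewer colors than balls. It is $\log(q/s)+O(1)$ when there are more. For two colors, the leading constant without feedback was expressed through a slope-limited Gaussian channel, and feedback was shown to increase it strictly. A closed form for this constant, the existence of the corresponding limit with feedback, and the exact capacity for a fixed box remain open.
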